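\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}_n(\mathbb{C})}
\newcommand{\Hom}{\mathrm{Hom}(\mathbb{C}^n,\mathbb{C}^m)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\par\smallskip}

\begin{document}
\title[Exceptional subvarieties]{Exceptional subvarieties and the zero mass problem}
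\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ and $\psi$ belong to the Cegrell class of the unit ball of $\C^n$, and let $\varphi$ have zero Lelong number at the origin. Deng, Li, Liu, Wang and Zhou proved that $\max\{\varphi(z),\psi(Az)\}$ has no residual Monge-Amp\`ere mass for all matrices $A$ outside a pluripolar set. By the counterexample of Li and Xia to the zero mass conjecture, exceptional matrices do occur. We determine all irreducible algebraic subvarieties $Z\subset\GL$ for which the theorem remains true with $A$ confined to $Z$: the group generated by $Z^{-1}Z$ must either fix no nonzero vector or have an orbit of dimension at least $n-1$. In particular scalar matrices suffice, and so does every $Z$ of dimension greater than $(n-1)(n-2)$, a bound which is optimal. We also determine the compact groups of linear symmetries under which zero Lelong number implies zero residual mass in the Cegrell class.
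\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Lelong number and the residual Monge-Amp\`ere mass are two basic invariants of a plurisubharmonic (psh) singularity. Let $n\geq2$, let $\B_r\subset\C^n$ be the ball of radius $r$ about the origin, and put $\B=\B_1$. For $\varphi$ in the Cegrell class $\cE(\B)$, which is recalled in \S\ref{sec:reduction}, these invariants are
\[
\nu_1(\varphi)=\int_{\{0\}}dd^c\varphi\wedge(dd^c\log|z|)^{n-1},\qquad \nu_n(\varphi)=\int_{\{0\}}(dd^c\varphi)^n,
\]
where $(dd^c\log|z|)^n=\delta_0$. One always has $\nu_1(\varphi)^n\leq\nu_n(\varphi)$.

The \emph{zero mass conjecture} of Guedj and Rashkovskii \cite[Question 7]{DGZ} predicted that $\nu_1(\varphi)=0$ implies $\nu_n(\varphi)=0$ for isolated singularities. The implication holds when $\varphi\geq\gamma\log|z|$, and in particular for toric isolated singularities \cite{Wi,Ra}. It also holds for isolated singularities invariant under $z\mapsto e^{i\theta}z$ \cite{L,HLX}, and for functions with finite log truncated threshold \cite{DLLWZ}. Li and Xia \cite{LX} have recently disproved the conjecture for every $n\geq2$; see \cite{Q} for a global version of their construction.

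Without extra hypotheses, what survives is a generic statement.

\begin{defn}
Let $\varphi$ be in the Cegrell class near $0\in\C^n$, and let $\psi$ be psh near $0\in\C^m$. Writing $A^*\psi(z)=\psi(Az)$, we call
\[
E(\varphi,\psi):=\{A\in\Hom:\ \nu_n(\max\{\varphi,A^*\psi\})>0\}
\]
the \emph{exceptional set} of the pair.
\end{defn}

The main theorem of Deng, Li, Liu, Wang and Zhou \cite[Theorem 1.1]{DLLWZ} says that $E(\varphi,\psi)$ is pluripolar if $\nu_1(\varphi)=0$ and $\psi$ is in the Cegrell class as well. The theorem of Li and Xia says that $E(\varphi,\varphi)$ can nevertheless contain the identity. So the mass disappears when $A$ moves freely, and may persist when $A$ does not move at all. We find exactly how much freedom is needed, among algebraic families of invertible matrices.

For an irreducible algebraic subvariety $Z\subset\GL$, let $H_Z$ be the group generated by the matrices $A^{-1}B$ with $A,B\in Z$. It is a connected algebraic group \cite[Proposition 2.2]{Bo}. A set is called \emph{pluripolar in $Z$} if its intersection with the manifold $Z_{\rm reg}$ is locally pluripolar. Our main result is the following classification.

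\begin{thm}\label{thm:main}
Let $Z$ be an irreducible algebraic subvariety of $\GL$, $n\geq 2$.
\begin{enumerate}
\item Suppose that $H_Z$ fixes no nonzero vector, or that it has an orbit of dimension at least $n-1$ in $\C^n$. Then for all $\varphi,\psi\in\cE(\B)$ with $\nu_1(\varphi)=0$ we have
\[
\nu_n(\max\{\varphi,A^*\psi\})=0
\]
for every $A\in Z$ outside a set which is pluripolar in $Z$.
\item In all other cases there are $\varphi,\psi\in\cE(\B)$ with $\nu_1(\varphi)=\nu_1(\psi)=0$ and $Z\subset E(\varphi,\psi)$.
\end{enumerate}
\end{thm}

The case $Z=\GL$ is the theorem of \cite{DLLWZ} for $m=n$, and the case of a point is due to \cite{LX}. A proper subvariety is itself pluripolar, so the former result gives no information about it.

We describe the ideas of the proof. An averaging argument reduces (1) to the vanishing of $\nu_n(u)$, where $u$ is the supremum of $h^*\varphi$ over $h$ near the identity in $H_Z$. We show that residual mass can coexist with zero Lelong number only if the sets $\{u<-s\}$ contain connected pieces which are not exponentially small in $s$. On the other hand, each point of $\{u<-s\}$ comes with a piece of orbit on which $\varphi<-s$. Since $\varphi$ has finite mass, most orbits contain only boundedly many such pieces which are well separated, and under the hypothesis of (1) this excludes long connected sets. For (2) we substitute two rational invariants of $H_Z$ into a variant of the Li--Xia function. The result lives on a birational model of $\C^n$. We bring it down to $\C^n$ by an envelope, and check that no Lelong number is created.

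The first consequence is that one parameter can replace the $n^2$ parameters of \cite{DLLWZ}.

\begin{cor}\label{cor:dilation}
Let $\varphi,\psi\in\cE(\B)$ and $\nu_1(\varphi)=0$. Then $\max\{\varphi(z),\psi(\lambda z)\}$ has no residual mass at $0$ for all $\lambda\in\C$ outside a polar set.
\end{cor}

\begin{cor}\label{cor:dimension}
Let $\varphi,\psi\in\cE(\B)$ and $\nu_1(\varphi)=0$. Then $E(\varphi,\psi)$ is pluripolar in every irreducible algebraic subvariety $Z\subset\GL$ with
\[
\dim Z>(n-1)(n-2).
\]
The bound is optimal for every $n\geq2$, even for isolated singularities.
\end{cor}

Thus for $n=2$ every algebraic curve of invertible matrices will do. Theorem \ref{thm:main} also tells us which symmetries restore the zero mass property.

\begin{cor}\label{cor:symmetry}
Let $K\subset U(n)$ be a compact group and $H$ the complexification of its identity component. The following are equivalent.
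\begin{enumerate}
\item Every $K$-invariant $\varphi\in\cE(\B)$ with $\nu_1(\varphi)=0$ has $\nu_n(\varphi)=0$.
\item $H$ fixes no nonzero vector, or has an orbit of dimension at least $n-1$.
\end{enumerate}
\end{cor}

For example, a nontrivial circle action $z\mapsto(e^{ia_1\theta}z_1,\dots,e^{ia_n\theta}z_n)$ has property (1) if and only if $n=2$ or all $a_j\neq0$. The vanishing theorems of \cite{L,HLX} concern $a=(1,\dots,1)$ and isolated singularities.

\begin{rem}
We do not classify transcendental families, or families of singular or rectangular matrices. For the full space $\Hom$, however, our method reproves \cite[Theorem 1.1]{DLLWZ} for every $m$ and removes the assumption that $\psi$ is in the Cegrell class (Proposition \ref{prop:allpsi}). The functions in Theorem \ref{thm:main}(2) are not claimed to have isolated singularities in general.
\end{rem}

In \S\ref{sec:reduction} we pass from $Z$ to $H_Z$. The two parts of Theorem \ref{thm:main} are proved in \S\ref{sec:vanishing} and \S\ref{sec:examples}. In \S\ref{sec:relations} we deduce the corollaries and compare our results with earlier ones.

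\section{Reduction to algebraic groups}\label{sec:reduction}
Let $B\subset\B$ be a ball centred at $0$. Following Cegrell \cite{Ce}, $\cE_0(B)$ consists of the bounded psh functions with zero boundary values and finite total Monge-Amp\`ere mass. The class $\cF(B)$ consists of the limits of decreasing sequences in $\cE_0(B)$ with uniformly bounded masses. The class $\cE(B)$ consists of the nonpositive psh functions which agree on each compact set with an element of $\cF(B)$. A \emph{Cegrell germ} is the germ at $0$ of an element of some $\cE(B)$. We put $\beta=dd^c|z|^2$ and
\[
\langle u_1,\dots,u_n\rangle=\int_{\{0\}}dd^cu_1\wedge\dots\wedge dd^cu_n .
\]
Besides the theory of bounded psh functions \cite{BT,De}, we use the following known facts.

\begin{lem}\label{lem:facts}\leavevmode
\begin{itemize}
\item[(a)] \cite{Ce,Bl06} The classes $\cE$ and $\cF$ are convex cones and contain all nonpositive psh majorants of their elements. Membership in $\cE$ is a local property, and mixed Monge-Amp\`ere measures are continuous along decreasing sequences in $\cE$. Each element of $\cE(B)$ has a majorant in $\cF(B)$ equal to it on $\frac12B$. Each element of $\cF(B)$ is a decreasing limit of continuous elements of $\cE_0(B)$. Integration by parts is valid for elements of $\cF$ and test functions. If $u\leq v$ are in $\cF$ and $h\leq0$ is psh, then
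\begin{equation}\label{eq:monotone}
\int(-h)(dd^cv)^n\leq\int(-h)(dd^cu)^n.
\end{equation}
\item[(b)] \cite[Lemmas 4.1 and 4.4]{ACCP} For Cegrell germs, $\langle u_1,\dots,u_n\rangle$ does not increase when one $u_j$ is replaced by a majorant, and $\langle u_1,\dots,u_n\rangle^n\leq\nu_n(u_1)\cdots\nu_n(u_n)$.
\item[(c)] \cite[\S4]{NP} For $u\in\cE$, the measure $\beta\wedge(dd^cu)^{n-1}$ does not charge pluripolar sets, and on $\{u>-s\}$ it equals $\beta\wedge(dd^c\max\{u,-s\})^{n-1}$. If $u\leq v$ are locally bounded and psh, then $(dd^cu)^n\leq(dd^cv)^n$ on $\{u=v\}$. If $u\in\cF$ is bounded and $v\in\cE$, the comparison principle $\int_{\{u<v\}}(dd^cv)^n\leq\int_{\{u<v\}}(dd^cu)^n$ holds.
\item[(d)] \cite{Bl93}, \cite[Proposition 3.4]{NP} If $u\in\cF$ and $h$ is psh with $-1\leq h\leq0$, then
\begin{equation}\label{eq:blocki}
\int(-u)^n(dd^ch)^n\leq n!\int(-h)(dd^cu)^n.
\end{equation}
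\end{itemize}
\end{lem}

We also use the comparison principle on analytic sets, in the elementary situation where $e^u$ and $v$ are continuous, $u$ has at most one pole, and $\{u<v\}$ is relatively compact. From (b) we obtain the well-known estimate (cf.\ \cite{Wi,DLLWZ})
\begin{equation}\label{eq:log}
\nu_n(\max\{u,\sigma\log|z|\})\leq\sigma^{n-1}\nu_1(u),\qquad \sigma>0.
\end{equation}

The next lemma relates zero mass to the existence of small psh minorants.

\begin{lem}\label{lem:small}
Let $u\in\cF(B)$.
\begin{enumerate}
\item If $\nu_n(u)=0$, there are psh functions $q\leq0$ on $B$ of arbitrarily small $L^1$ norm, each of which equals $u$ near $0$.
\item If $q_j\leq0$ are psh and $q_j\to0$ in $L^1(B)$, then $\int_{\frac12B}dd^c\max\{u,q_j\}\wedge(dd^cu)^{n-1}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q$ be the largest nonpositive psh function on $B$ with $q\leq u$ on $\B_r$. Then $q\geq u$, and $(dd^cq)^n$ is supported in $\overline{\B}_r$. With $h=\max\{\log|z|/|\log r|,-1\}$, inequality \eqref{eq:monotone} gives $\int(dd^cq)^n\leq\int(-h)(dd^cu)^n$. The right side tends to $\nu_n(u)=0$ as $r\to0$. Now apply \eqref{eq:blocki} to $q$ and $|z|^2-1$.

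(2) Integrating by parts against a cut-off function, we bound the integral by a constant times $\int|\max\{u,q_j\}|\,\beta\wedge(dd^cu)^{n-1}$. The function $u$ is integrable for this measure. It suffices to consider subsequences with $\sum\|q_j\|_{L^1}<\infty$. Then $\sum q_j$ is psh, so $q_j\to0$ outside a pluripolar set. We conclude by Lemma \ref{lem:facts}(c) and dominated convergence.
\end{proof}

Let $\lambda\mapsto A_\lambda\in\Hom$ be holomorphic on a connected complex manifold $S$. For a psh germ $\psi$ at $0\in\C^m$ and a nonempty open set $O\Subset S$, put
\[
\psi_O:=\Big(\sup_{\lambda\in O}A_\lambda^*\psi\Big)^*.
\]
The following dichotomy takes the place of the argument with Kiselman's minimum principle in \cite{DLLWZ}.

\begin{lem}\label{lem:dichotomy}
Let $\varphi$ be a Cegrell germ. The following are equivalent.
\begin{enumerate}
\item $\nu_n(\max\{\varphi,\psi_O\})=0$ for some $O$.
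\item $\{\lambda\in S:A_\lambda\in E(\varphi,\psi)\}$ is locally pluripolar.
\item $\nu_n(\max\{\varphi,\psi_O\})=0$ for every $O$.
\end{enumerate}
\end{lem}

\begin{proof}
By monotonicity, only (1)$\Rightarrow$(2) needs proof. Let $\mu$ be a probability measure with compact support in a coordinate ball of $S$, dominated by the Monge-Amp\`ere measure of a bounded psh function. Choose a connected open set $S'\Subset S$ containing $\overline O$ and the support of $\mu$. The negative psh functions $v$ on $S'$ with $\sup_Ov=-1$ are bounded in $L^1_{\rm loc}$. Hence the Chern--Levine--Nirenberg inequality gives $C>0$ such that
\[
\int v\,d\mu\geq C\sup_Ov\qquad\text{for all negative psh $v$ on $S'$}.
\]
We may assume that $u_\lambda=\max\{\varphi,A^*_\lambda\psi\}$ is defined and negative on a fixed ball for $\lambda\in S'$. The psh function $\bar u=\int u_\lambda\,d\mu(\lambda)$ then satisfies $\bar u\geq C\max\{\varphi,\psi_O\}$, so $\nu_n(\bar u)=0$.

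Put $T=(dd^c\varphi)^{n-1}$. For test functions $\chi$ we have $\int\chi\,dd^cu_\lambda\wedge T=\int u_\lambda\,dd^c\chi\wedge T$, and $\varphi\leq u_\lambda\leq0$. Apply Fubini's theorem and let $\chi$ decrease to the indicator of $\{0\}$. We find that $\langle u_\lambda,\varphi,\dots,\varphi\rangle$ is a Borel function of $\lambda$ with $\mu$-integral $\langle\bar u,\varphi,\dots,\varphi\rangle$, which is zero by Lemma \ref{lem:facts}(b). As $\mu$ is arbitrary, the set where this function is positive has zero capacity in every coordinate ball, so it is locally pluripolar. Finally, $\nu_n(u_\lambda)\leq\langle u_\lambda,\varphi,\dots,\varphi\rangle$.
\end{proof}

\begin{prop}\label{prop:group}
Let $\varphi,\psi$ be Cegrell germs at $0\in\C^n$, and suppose that $E(\varphi,\psi)$ is not pluripolar in $Z$. Then $\nu_n(\varphi_O)>0$ for every nonempty open set $O\Subset H_Z$.
\end{prop}

\begin{proof}
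Fix a nonempty open set $D\Subset Z_{\rm reg}$, and define Cegrell germs by
\[
u_0=\varphi,\qquad u_{2j+1}=\Big(\sup_{A\in D}u_{2j}\circ A^{-1}\Big)^*,\qquad u_{2j+2}=\Big(\sup_{A\in D}u_{2j+1}\circ A\Big)^*.
\]
Residual masses are invariant under linear automorphisms. Hence $\max\{\psi,\varphi\circ A^{-1}\}$ has positive mass for a nonpluripolar set of $A\in Z_{\rm reg}$, and Lemma \ref{lem:dichotomy} gives $\nu_n(u_1)\geq\nu_n(\max\{\psi,u_1\})>0$. For all $A\in D$ the function $\max\{u_0,u_1\circ A\}=u_1\circ A$ has positive mass, so the same lemma gives $\nu_n(u_2)>0$. Next, $\max\{u_1,u_2\circ A^{-1}\}=u_2\circ A^{-1}$ gives $\nu_n(u_3)>0$. By induction $\nu_n(u_j)>0$ for all $j\geq1$.

For large $k$ the map $Z^{2k}\to H_Z$ given by $A_1^{-1}B_1\cdots A_k^{-1}B_k$ is surjective \cite[Proposition 2.2]{Bo}, hence generically a submersion. So the image of $D^{2k}$ contains a nonempty open set $O_1\subset H_Z$, and $h^*\varphi\leq u_{2k}$ for $h\in O_1$. Fix $h_0\in O_1$. Then $O_1\subset E(h_0^*\varphi,\varphi)$, and Lemma \ref{lem:dichotomy} yields $\nu_n(\varphi_O)\geq\nu_n(\max\{h_0^*\varphi,\varphi_O\})>0$ for every $O$.
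\end{proof}

\section{Vanishing of the residual mass along a subvariety}\label{sec:vanishing}
By Proposition \ref{prop:group}, Theorem \ref{thm:main}(1) follows from the next statement.

\begin{thm}\label{thm:vanishing}
Let $H\subset\GL$ be a connected algebraic group which fixes no nonzero vector or has an orbit of dimension at least $n-1$. If $\varphi\in\cF(\B)$ and $\nu_1(\varphi)=0$, then $\nu_n(\varphi_{O})=0$ for some neighbourhood $O\Subset H$ of the identity.
\end{thm}

The proof rests on three lemmas. The first is a criterion for zero mass which involves no group. A \emph{continuum} is a compact connected set.

\begin{lem}\label{lem:criterion}
Let $u\in\cE(B)$ and $\nu_1(u)=0$. Suppose there are constants $C,\alpha\geq1$ with the following property. For all $N\geq C$ and $s\geq N^\alpha$ there are an open set $\Theta\subset B$ and a psh function $q\leq0$ on $B$ such that
\begin{equation}\label{eq:negligible}
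\|q\|_{L^1}\leq C/N,\qquad q\leq-s\ \text{ on }\Theta,
\end{equation}
and every continuum in $\{u<-s\}\setminus\Theta$ has diameter less than $\exp(-s/N^\alpha)$. Then $\nu_n(u)=0$.
\end{lem}

\begin{proof}
Passing to a majorant with the same germ, we may assume $u\in\cF(B)$. Put $M=\int(dd^cu)^n$ and $T=(dd^cu)^{n-1}$.

\step{Step 1. An estimate at one level.}
Let $N,s,\Theta,q$ be as in the statement and $d=\exp(-s/N^\alpha)$. We claim that
\begin{equation}\label{eq:level}
s\int_{\{-8s<u\leq-4s,\ q>-s/6\}}\beta\wedge T\leq Md^2 .
\end{equation}
Take continuous $u_i\in\cE_0(B)$ decreasing to $u$, and set
\[
v_i=\max\{u_i,-8s\},\qquad \phi_i=\max\{v_i,6q-2s\}-v_i .
\]
The function $\phi_i\geq0$ vanishes outside the compact set $K=\{u_i\leq-2s\}\setminus\Theta$. The components of $K$ have diameter less than $d$. In a compact metric space each component is the intersection of its open and closed neighbourhoods. Thus $K$ is a finite disjoint union of compact sets $K_m$ of diameter less than $d$.

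Choose $a_m\in K_m$ and put $h_m=|z-a_m|^2-d^2$, so that $-d^2\leq h_m\leq0$ on $K_m$. Since $dd^c\phi_i\geq-dd^cv_i$, integration by parts gives
\[
\int_{K_m}\phi_i\,\beta\wedge(dd^cv_i)^{n-1}=\int_{K_m}h_m\,dd^c\phi_i\wedge(dd^cv_i)^{n-1}\leq d^2\int_{K_m}(dd^cv_i)^n.
\]
Sum over $m$ and let $i\to\infty$. By the Bedford--Taylor convergence theorem, $v=\max\{u,-8s\}$ satisfies
\[
\int(6q-2s-v)^+\,\beta\wedge(dd^cv)^{n-1}\leq Md^2.
\]
On the set in \eqref{eq:level} the integrand exceeds $s$ and the measure equals $\beta\wedge T$. This proves the claim.

\step{Step 2. Summation over the levels.}
Fix $N\geq C$ and put $\sigma=2N^\alpha$. By \eqref{eq:log} and Lemma \ref{lem:small}(1), there is a psh function $q'\leq0$ on $B$ with $\|q'\|_{L^1}\leq1/N$ which equals $\max\{u,4\sigma\log|z|\}$ on a ball $\B_r\subset\frac12B$. We may take $r=e^{-t}$ with $t\geq N$. For $j\geq0$ let $q_j$ be given by the hypothesis for
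\[
N_j=2^{j/(2\alpha)}N,\qquad s_j=2^j\sigma t .
\]
The corresponding bound on diameters is $d_j=\exp(-2^{1+j/2}t)$. Put
\[
\tilde q_N=q'+48\sum_{j\geq0}q_j,\qquad w=\max\{u,\tilde q_N\}.
\]
Then $\|\tilde q_N\|_{L^1}=O(1/N)$.

Consider a point of $\B_r$ at which $-\infty<u<w$. There $u<q'$, hence $u<4\sigma\log|z|<-4s_0$. So $-8s_j<u\leq-4s_j$ for some $j\geq0$. Moreover $48q_j\geq\tilde q_N>-8s_j$ and $w-u\leq8s_j$. By \eqref{eq:level},
\[
\int_{\B_r}(w-u)\,\beta\wedge T\leq8M\sum_jd_j^2=O(r^4).
\]
Take a test function $0\leq\chi\leq1$ on $\B_r$ with $\chi(0)=1$ and second derivatives $O(r^{-2})$. Then
\[
\nu_n(u)\leq\int\chi\,dd^cw\wedge T+\int(u-w)\,dd^c\chi\wedge T\leq\int_{\frac12B}dd^c\max\{u,\tilde q_N\}\wedge T+O(r^2).
\]
The implied constants do not depend on $N$. Let $N\to\infty$ and use Lemma \ref{lem:small}(2).
\end{proof}

The second lemma limits the number of places where $\varphi$ can be very negative on a fibre of a rational map. Let $0\leq l\leq n-1$ and $p=n-l$. Let $Q\not\equiv0$ and $P=(P_1,\dots,P_l)$ be polynomials such that $|(Q,P)|<1$ on $\B$ and $f=P/Q$ is a submersion on $\{Q\neq0\}$. Put
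\[
Y_c=\{z\in\B:\ Q(z)\neq0,\ f(z)=c\}.
\]
For $l=0$ we call $f$ the \emph{trivial map}; its only fibre is $\B\setminus\{Q=0\}$.

\begin{defn}
A point $a\in\B_{1/2}$ is an \emph{$(N,s)$-centre} for $f$ if $|Q|>e^{-Ns}$ on the closed ball $\overline B(a,e^{-Ns})$, and $\varphi<-s$ on the intersection of this ball with $Y_{f(a)}$.
\end{defn}

\begin{lem}\label{lem:fibre}
Let $\varphi\in\cF(\B)$ have total mass $M$. Let $N\geq1$, $k=k(N):=\lfloor n!\,32^nMN^n\rfloor+2$ and $s\geq2k$. There are an open set $\Theta\subset\B$ and a psh function $q\leq0$ on $\B$ satisfying \eqref{eq:negligible}, with $C$ depending only on $P$ and $Q$, such that the following holds. If $z\in\B\setminus\Theta$ and $Q(z)\neq0$, then $Y_{f(z)}$ does not contain $k$ $(N,s)$-centres with mutual distances greater than $e^{-s/k}$.
\end{lem}

\begin{proof}
Let $\Sigma\subset\C^l$ be the set of $c$ for which $Y_c$ contains $k$ such centres. Being a centre is an open condition by upper semicontinuity, and $f$ is an open map, so $\Sigma$ is open. Let $E\subset\Sigma$ be compact. Take continuous $\varphi_i\in\cE_0(\B)$ decreasing to $\varphi$. The open sets $\Sigma_i$ defined with $\varphi_i$ in place of $\varphi$ increase to $\Sigma$, so $E\subset\Sigma_i$ for some $i$. Put $v=\max\{\varphi_i,-s\}$; its total mass is at most $M$.

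\step{Step 1. A lower bound on each fibre.}
Let $c\in E$, and let $a_1,\dots,a_k\in Y_c$ be centres for $\varphi_i$ as above. The psh function
\[
g=\log|Q|+\sum_{j=1}^k\log\big(\tfrac12\max\{|z-a_j|,e^{-Ns}\}\big)
\]
is negative on $\B$. On each ball $\Delta_j=\overline B(a_j,e^{-Ns})$ it exceeds $-2Ns-s-k\log4>-4Ns$. Hence the set $G=\{z\in Y_c:v<g/(8N)-s/2\}$ contains every $\Delta_j\cap Y_c$. It is contained in
\[
\Omega=\{v<-s/2,\ |Q|>e^{-4Ns}\},
\]
so it is relatively compact in the manifold $Y_c$. The $j$-th summand of $g$ has Monge-Amp\`ere mass at least $1$ on $\Delta_j\cap Y_c$, because $Y_c$ has Lelong number $1$ at $a_j$. The comparison principle on $G$ gives
\begin{equation}\label{eq:fibre}
\int_{\Omega\cap Y_c}(dd^cv)^p\geq k(8N)^{-p}.
\end{equation}
If $l=0$, then \eqref{eq:blocki} with $h=v/s$ bounds the left side by $n!\,2^nM$. This contradicts the choice of $k$, so $\Sigma=\emptyset$. Whenever $\Sigma=\emptyset$ we take $\Theta=\emptyset$ and $q=0$. From now on $l\geq1$ and $\Sigma\neq\emptyset$.

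\step{Step 2. The set $\Sigma$ is small.}
Suppose that $E$ has interior points, and put $\rho(c)=\frac12\log(1+|c|^2)$. Let $V_E$ be the regularized upper envelope of the psh functions on $\C^l$ which are $\leq\rho+O(1)$ everywhere and $\leq\rho$ on $E$. Then $V_E\geq\rho$, the number $m_E=\sup(V_E-\rho)$ is finite, and $\mu=(dd^cV_E)^l$ is a probability measure on $E$ \cite{GZ}. We claim that $m_E>Ns$.

Suppose not. The function $V_E\circ f+\log|Q|-m_E$ lies between $\log|Q|-Ns$ and $\log|(Q,P)|$, and so extends to a negative psh function on $\B$. Let $\Phi$ be its maximum with $-5Ns$. The truncation has no effect on $\Omega$. There we have
\[
(dd^cv)^p\wedge(dd^c\Phi)^l=\int(dd^cv|_{Y_c})^p\,d\mu(c);
\]
this is Fubini's theorem for smooth functions, and follows by approximation since $v$ is continuous. Apply \eqref{eq:blocki} to $v$ and $h=\frac12\big(v/s+\Phi/(5Ns)\big)$. Together with \eqref{eq:fibre} it gives
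\[
k(8N)^{-p}\leq\int_\Omega(dd^cv)^p\wedge(dd^c\Phi)^l\leq(2s)^n(5N)^l\int_\Omega(dd^ch)^n\leq n!\,4^n(5N)^lM.
\]
This contradicts the choice of $k$ and proves the claim.

The psh functions $V$ on $\C^l$ with $\sup(V-\rho)=0$ form a compact subset of $L^1_{\rm loc}$. Let $V$ be a cluster point of $V_E-m_E$ as $E$ runs through an exhaustion of $\Sigma$. Then $V\leq\rho-Ns$ on $\Sigma$. Put
\[
\Theta=\bigcup_{c\in\Sigma}Y_c,\qquad q=\frac1N\big(V\circ f+\log|Q|\big).
\]
Then $q\leq-s$ on $\Theta$, and $Nq$ extends to a psh function $\leq\log|(Q,P)|$ on $\C^n$. Fix a closed ball on which $Q\neq0$. Its image under $f$ has interior points, so by compactness the supremum of $Nq$ on this ball is bounded below independently of $V$. Thus $\|Nq\|_{L^1(\B)}\leq C$.
\end{proof}

The third lemma provides coordinates adapted to the orbits, with polynomial bounds.

\begin{lem}\label{lem:chart}
Let $L\subset\GL$ be a connected algebraic group whose orbits have maximal dimension $p\geq1$, and let $O$ be a neighbourhood of the identity in $L$. There are an $L$-invariant map $f=P/Q$ as above with $l=n-p$, a linear map $\pi:\C^n\to\C^p$ and $\kappa\geq1$ with the following property. If $\delta>0$ is small, $a\in\B_{1/2}$ and $|Q(a)|\geq\delta$, then for $z,z'\in B(a,\delta^\kappa)$ and $F=(f,\pi)$ we have:
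\begin{enumerate}
\item $|Q(z)|>\delta/2$ and $\delta^\kappa|z-z'|\leq|F(z)-F(z')|\leq\delta^{-\kappa}|z-z'|$;
\item $f(z)=f(z')$ implies $z'\in Oz$.
\end{enumerate}
\end{lem}

\begin{proof}
By Rosenlicht's theorem \cite{Ro}, the field of $L$-invariant rational functions has transcendence degree $n-p$. Let $f$ be a transcendence basis, and choose $\pi$ with $\det dF\not\equiv0$. At a generic point $\ker df$ is the tangent space of the orbit. So there are $X_1,\dots,X_p$ in the Lie algebra of $L$ with $\det(\pi X_1z,\dots,\pi X_pz)\not\equiv0$. Let $Q$ be a common denominator of $f$ which is divisible by the numerators of both determinants, scaled so that $|(Q,P)|<1$ on $\B$.

Where $|Q|\geq\delta/2$, the first two derivatives of $F$ and the matrix $(dF)^{-1}$ are bounded by a fixed power of $1/\delta$. This gives (1) with some exponent $\kappa_1$, and hence with every larger one. For $z\in B(a,\delta^{\kappa_1}/2)$, the map $t\mapsto\exp(\sum t_iX_i)z$ sends $\{|t|<\delta^{\kappa_1+1}\}$ into $Oz\cap B(a,\delta^{\kappa_1})$. Its composition with $\pi$ has bounded derivatives, and its Jacobian at $0$ is at least a constant times $\delta$ in modulus. By the inverse function theorem the image of this composition contains $B(\pi z,\delta^{\kappa_2})$ for a fixed $\kappa_2$. Since $F$ is injective on $B(a,\delta^{\kappa_1})$, (2) holds with $\kappa=\kappa_1+\kappa_2+1$.
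\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Choose an open neighbourhood $O\Subset H$ of the identity such that the elements of the product set $OO$ have norm less than $2$. We verify the hypothesis of Lemma \ref{lem:criterion}, with $\alpha=2n+1$, for $u=\varphi_{OO}$ on $B=\B_{1/8}$. Since $u\geq\varphi$, we have $u\in\cE(B)$ and $\nu_1(u)=0$.

In each of the three cases below we use finitely many maps $f$. They are given by Lemma \ref{lem:chart} for subgroups of $H$, with a common $\kappa$, or are trivial. For $N$ large and $s\geq N^\alpha$ put
\[
\delta=e^{-Ns},\qquad s'=\frac s{7n},\qquad N'=35n\kappa N,\qquad k=k(N'),\qquad \eta=e^{-s'/k}.
\]
Then $k=O(N^n)$ and $s'\geq2k$. ``Centre'' will mean $(N',s')$-centre; the radius involved is $e^{-N's'}=\delta^{5\kappa}$. For the maps given by Lemma \ref{lem:chart},
\begin{equation}\label{eq:centre}
u(z)<-s,\quad a\in Oz,\quad |Q(a)|\geq\delta\quad\Longrightarrow\quad a\text{ is a centre}.
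\end{equation}
For each of our maps take the set and the function provided by Lemma \ref{lem:fibre} for $(N',s')$. Let $\Theta$ be the union of these sets and of the sets $\{|Q|<\delta\}$. Let $q$ be $7n$ times the sum of these functions, plus the sum of the functions $N^{-1}\log|Q|$. Then \eqref{eq:negligible} holds.

We shall show that every continuum $\gamma\subset\{u<-s\}\setminus\Theta$ satisfies
\begin{equation}\label{eq:diam}
\diam\gamma\leq C\,16^k\eta,
\end{equation}
with $C$ independent of $N$ and $s$. This suffices. Indeed, $s'/k$ is at least a constant times $s/N^n$, while $k=O(s/N^{n+1})$, so the right side is less than $\exp(-s/N^\alpha)$ for large $N$.

\step{Case 1. $H$ fixes no nonzero vector.}
By the Jordan decomposition, the Lie algebra of $H$ is spanned by generators $X_1,\dots,X_r$ of one-dimensional algebraic subgroups. We use the maps attached to these subgroups. There is $c_0>0$ with $\max_i|X_iz|\geq c_0|z|$ for all $z$. Fix $t_0>0$ such that $e^{tX_i}\in O$ and $\|e^{tX_i}-I\|\leq\frac12$ for $|t|\leq t_0$.

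Let $z\in\gamma$, choose $X=X_i$ with $|Xz|\geq c_0|z|$, and let $f=P/Q$ be the corresponding map. By the maximum principle there are $t_1,\dots,t_k$ with $|t_j|=jt_0/k$ and $|Q(e^{t_jX}z)|\geq|Q(z)|\geq\delta$. By \eqref{eq:centre} the points $e^{t_jX}z$ are centres in $Y_{f(z)}$. Their mutual distances are at least $c_0t_0|z|/(2k)$. Since $z\notin\Theta$, we get $|z|\leq2k\eta/(c_0t_0)$, and \eqref{eq:diam} follows.

\step{Case 2. $H$ has an orbit of dimension $n$.}
The map attached to $H$ is trivial, and all points of $\gamma$ are centres. A continuum of diameter greater than $k\eta$ contains $k$ points with mutual distances greater than $\eta$. Hence $\diam\gamma\leq k\eta$.

\step{Case 3. The maximal dimension of an orbit is $n-1$.}
We use the function $f=P/Q$ attached to $H$, and the trivial map with the same $Q$.

\emph{Claim.} Every continuum $\gamma\subset\{u<-s\}\setminus\Theta$ contains a point $a$ with one of the following properties:
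\begin{itemize}
\item[(A)] $a$ is a centre for the trivial map;
\item[(B)] for every $c\in f(\gamma)$, the fibre $Y_c$ contains a centre for $f$ within distance $\delta^{3\kappa}$ of $a$.
\end{itemize}

Put $R=\diam f(\gamma)$ and $\varepsilon=\delta^{5\kappa}$. If $R=0$, then (B) follows from \eqref{eq:centre}, so assume $R>0$. Cover $\gamma$ by at most $\varepsilon^{-2n}$ closed balls of radius $\varepsilon$ centred on $\gamma$. Some orthogonal projection of $f(\gamma)$ to a real line is an interval of length $R$. Hence for one of the balls, say $\overline B(a,\varepsilon)$, the compact set $E=f(\gamma\cap\overline B(a,\varepsilon))$ has a projection of measure at least $\varepsilon^{2n}R$. Its logarithmic capacity therefore satisfies $\operatorname{cap}E\geq\varepsilon^{2n}R/4$. Also, $E$ lies in the closed disc $\Delta$ about $f(a)$ of radius $R'=\min\{R,\delta^{4\kappa}\}$.

By Lemma \ref{lem:chart}(1), the inverse of $F|_{B(a,\delta^\kappa)}$ is defined on $B(F(a),\delta^{2\kappa})$. Put $r=\delta^{2\kappa}/2$ and
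\[
m(c)=\max\{\varphi(F^{-1}(c,y)):\ |y-\pi a|\leq r\},\qquad |c-f(a)|<r.
\]
This function is subharmonic and nonpositive, and $m<-s$ on $E$ by Lemma \ref{lem:chart}(2). Let $G\geq0$ be the Green potential, in the disc $|c-f(a)|<r$, of the equilibrium measure of $E$. On $\Delta$ we have
\[
G\geq b:=\log\frac r{4R'}\geq2\kappa Ns-\log8.
\]
Everywhere in the disc, for large $N$,
\[
G\leq\log\frac{2r}{\operatorname{cap}E}\leq b+\log32+10n\kappa Ns<7nb.
\]
The maximum principle gives $m\leq-sG/\sup G$. Thus $m<-s'$ on $\Delta$. If $R'=\delta^{4\kappa}$, this yields $\varphi<-s'$ on $\overline B(a,\varepsilon)$, which is (A). If $R'=R$, then $f(\gamma)\subset\Delta$, and the points $F^{-1}(c,\pi a)$ are the centres required in (B). The claim is proved.

Now let $d=\diam\gamma>0$ and $\gamma_1=\gamma$. Given a continuum $\gamma_j$ of diameter at least $d_j=4^{1-j}d$, let $a_j\in\gamma_j$ be given by the claim. Choose $b_j\in\gamma_j$ with $|b_j-a_j|\geq d_j/2$, and let $\gamma_{j+1}$ be the component of $b_j$ in $\gamma_j\cap\overline B(b_j,d_j/4)$. Since $\gamma_j$ is a continuum not contained in this ball, $\gamma_{j+1}$ reaches the boundary sphere. So both its diameter and its distance from $a_j$ are at least $d_{j+1}$.

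We obtain points $a_1,\dots,a_{2k}$ with mutual distances at least $16^{-k}d$. Take $z\in\gamma_{2k}$; then $f(z)\in f(\gamma_j)$ for all $j\leq2k$. Either (A) holds for $k$ of the points $a_j$, or (B) holds for $k$ of them and produces $k$ centres in the single fibre $Y_{f(z)}$. Since $z\notin\Theta$, in both cases $16^{-k}d\leq\eta+2\delta^{3\kappa}\leq3\eta$. This is \eqref{eq:diam}.
\end{proof}

\section{Construction of exceptional subvarieties}\label{sec:examples}
In this section we prove the converse.

\begin{thm}\label{thm:construction}
Let $H\subset\GL$ be a connected algebraic group which fixes a nonzero vector and whose orbits have dimension at most $n-2$. Then there is $\varphi\in\cF(\B)$ with $\nu_1(\varphi)=0$ and $H\subset E(\varphi,\varphi)$.
\end{thm}

Theorem \ref{thm:main}(2) follows by taking $H=H_Z$ and $\psi=\varphi\circ A_0^{-1}$ with $A_0\in Z$. After a common dilation, both functions belong to $\cE(\B)$.

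We begin with a model in two variables. It follows the scheme of Li and Xia \cite{LX}: repeated squaring with a small linear perturbation, and positivity along a real ray to control the Lelong number. We arrange the recursion so that the limit is also bounded below by $\log|x|$.

Let $\delta_j>0$ with $\sum_{j\geq0}\delta_j\leq1$. For $(\xi,x)$ in the unit bidisc put
\[
F_0=\xi,\qquad F_{j+1}=F_j^2+\delta_j^{2^{j+1}}x,\qquad w_j=\max\{2^{-j}\log|F_j|,\ \log|x|\}.
\]

\begin{lem}\label{lem:model}
We have $|e^{w_{j+1}}-e^{w_j}|\leq\delta_j$. The limit $w=\lim w_j$ is psh, $e^w$ is continuous, and
\[
w\geq\log|x|,\qquad w(\xi,0)=\log|\xi|,\qquad \nu_1(w)=0.
\]
\end{lem}

\begin{proof}
The first inequality follows from $\big||a|^{1/d}-|b|^{1/d}\big|\leq|a-b|^{1/d}$ with $d=2^{j+1}$. Everything except the last assertion is then immediate. For $0<x<1$ the numbers $F_j(0,x)^{2^{-j}}$ increase with $j$, so $w(0,x)\geq\log\delta_j+2^{-j-1}\log x$. Hence $\nu_1(w)\leq2^{-j-1}$ for every $j$.
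\end{proof}

Choose linear coordinates $z=(z_1,z')$ in which $H$ fixes $(1,0)$.

\begin{lem}\label{lem:curve}
There are algebraically independent $H$-invariant rational functions $f,g$ such that the closure $\Gamma\subset\C^{n+2}$ of the graph $\{(z,\xi,x):\xi=f(z),\ x=g(z)\}$ contains a curve
\[
\Lambda=\{z'=0,\ x=0,\ R(z_1,\xi)=0\}.
\]
Here $R$ is an irreducible polynomial with $R(0,0)=0$, $R(z_1,0)\not\equiv0$ and $R(0,\xi)\not\equiv0$.
\end{lem}

\begin{proof}
Let $D\cong\C\times\mathbb P^{n-2}$ be the exceptional divisor of the blow-up of the line $\{z'=0\}$; for $n=2$ it is the line itself. By Rosenlicht's theorem there are two algebraically independent invariants. The polynomials of degree at most $k$ in them form a space of dimension $\binom{k+2}2$. Clearing denominators shows that their orders along $D$ take only $O(k)$ values. If every invariant of order zero were constant on $D$, each value would contribute at most one dimension. So there is an invariant $f$ of order zero with $f|_D$ nonconstant. Let $g_0$ be an invariant algebraically independent of $f$. After inverting it if necessary, it has no pole along $D$.

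Choose an irreducible algebraic curve $C\subset D$ such that $f$ and $g_0$ are regular at its generic point, and $z_1$ and $f$ are nonconstant on it. There is a polynomial $S\neq0$ such that $g=S(f,g_0)$ vanishes on $C$, and $g\not\equiv0$. The functions $f,g$ are algebraically independent, since a relation $\sum a_i(f)g^i=0$ with $a_0\neq0$ would give $a_0(f)=0$ on $C$. Choose a zero of $z_1$ on the smooth projective model of $C$, and replace $f$ by a M\"obius transform vanishing there. The closure of the image of $C$ under $(z_1,0,f,0)$ is the required curve.
\end{proof}

Near $0\in\C^{n+2}$ we define
\begin{equation}\label{eq:W}
W=\max\{w(\xi,x),\ \log|z'|,\ \log|R(z_1,\xi)|\}.
\end{equation}
We call a psh germ $U$ at $0\in\C^{n+2}$ a \emph{weight} if $e^U$ is continuous and vanishes exactly at $0$. Thus $W$ is a weight. Let $\tau(U)$ be the mass of $(dd^cU)^n\wedge[\Gamma]$ at $0$, which is Demailly's generalized Lelong number of $\Gamma$ \cite[Chapter III]{De}.

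\begin{lem}\label{lem:Gamma}\leavevmode
\begin{enumerate}
\item $\tau(W)\geq1$.
\item Let $U$ be a weight. Let $\phi$ be a Cegrell germ with zero residual mass, either in the variable $z\in\C^n$ or in $(\xi,x)\in\C^2$. If $\phi\leq U+O(1)$ on $\Gamma$ near $0$, then $\tau(U)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $W_j$ by \eqref{eq:W} with $w_j$ in place of $w$. Then $W_j\to W$ locally uniformly off $0$. If $\chi$ is a cut-off function equal to $1$ near $0$, Stokes' formula shows that $\int\chi(dd^cW_j)^n\wedge[\Gamma]\to\int\chi(dd^cW)^n\wedge[\Gamma]$. It therefore suffices to prove $\tau(W_j)\geq1$.

Let $d=2^j$. The functions $F_j,x^d,z_2^d,\dots,z_n^d,R^d$ generate an ideal of finite colength in $\mathcal O_{\Gamma,0}$. By \cite{NR}, $n$ generic linear combinations $G=(G_1,\dots,G_n)$ of them generate a reduction of this ideal, so $\log|G|=d\cdot W_j+O(1)$ on $\Gamma$. By Demailly's comparison theorem \cite[III.7.1]{De}, $d^n\tau(W_j)$ is the degree of the finite germ $G:(\Gamma,0)\to(\C^n,0)$.

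After a linear change of $G$, the generator $F_j$ occurs only in $G_1$, with coefficient $1$. Then $G=(\xi^d,0,\dots,0)$ on $\Lambda$, and $G_2,\dots,G_n$ vanish to order at least $d$ along $\Lambda$. For small $t\neq0$ the point $(t,0,\dots,0)$ thus has at least $d$ preimages on $\Lambda$ near $0$. At each of them the map $((G_1-t)^d,G_2,\dots,G_n)$ vanishes to order at least $d$, so it has local degree at least $d^n$ by the comparison theorem. Hence $G$ has local degree at least $d^{n-1}$ there, and $\deg G\geq d^n$.

(2) We may assume $U\leq0$. Lemma \ref{lem:small}(1) gives psh functions $q_j\leq0$ on a fixed ball, each equal to $\phi$ near $0$, with $q_j\to0$ almost everywhere. The variety $\Gamma$ is irreducible and both of its projections are dominant. Hence $U_j=\max\{U,q_j\}\to0$ almost everywhere on $\Gamma$. Fix $\chi$ as above, with small support. For large $t$, the function $\max\{U_j,\frac12U-t\}$ equals $U_j$ near the support of $d\chi$, and equals $\frac12U-t$ on $\Gamma$ near $0$. Therefore
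\[
2^{-n}\tau(U)\leq\int_\Gamma U_j\,dd^c\chi\wedge(dd^cU_j)^{n-1}.
\]
Near the support of $d\chi$ the $U_j$ are uniformly bounded. The Chern--Levine--Nirenberg inequality on a resolution of $\Gamma$ bounds the right side by a constant times the $L^1$ norm of $U_j$ there. This norm tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We transfer $W$ to $\C^n$ by an envelope, in the spirit of the subextension theorem of Cegrell and Zeriahi \cite{CZ}.

\step{Step 1. Definition of $\varphi$.}
Fix a closed ball about $0\in\C^{n+2}$, of radius less than $\frac12$, in which $0$ is the only pole of $W$. Add a constant to $W$ so that $W>0$ on its boundary, and extend $\min\{W,0\}$ by zero outside this ball. Let $Q$ be a common denominator of $f,g$ with $Q(0)=0$. The map $\iota=(z,f,g)$ identifies $\{Q\neq0\}$ with $\Gamma\cap\{Q\neq0\}$. The function $\theta=\min\{W,0\}\circ\iota$ is continuous on $\B\setminus\{Q=0\}$, and psh on the open set $\Omega=\{\theta<0\}\subset\B_{1/2}$.

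For $s>0$ let $\varphi_s$ be the largest psh function on $\B$ with $\varphi_s\leq\max\{\theta,-s\}$ off $\{Q=0\}$. Then
\[
\max\{-s,2s(|z|^2-1)\}\leq\varphi_s<0.
\]
The measure $\mu_s=(dd^c\varphi_s)^n$ does not charge $\{Q=0\}$, and by balayage it vanishes where $\varphi_s<\max\{\theta,-s\}$. On the contact set, which lies in $\Omega$, we apply Lemma \ref{lem:facts}(c). With $W_s=\max\{W,-s\}$ we get
\begin{equation}\label{eq:contact}
\mu_s\leq\mathbf 1_\Omega\,(dd^c(W_s\circ\iota))^n.
\end{equation}
By Stokes' formula, the mass of $(dd^cW_s)^n\wedge[\Gamma]$ on $\{W<0\}$ is a finite number $M$ independent of $s$. So $\varphi_s\in\cE_0(\B)$ has mass at most $M$. As $s\to\infty$, the $\varphi_s$ decrease to a function $\varphi\in\cF(\B)$; the limit is not identically $-\infty$ by \eqref{eq:blocki}.

\step{Step 2. Every $h\in H$ is exceptional.}
Near $0$ we have $\varphi(z)\leq W$ on $\Gamma\cap\{Q\neq0\}$. Both sides are psh on a resolution, so the inequality holds on all of $\Gamma$ near $0$. The map $\tilde h(z,\xi,x)=(hz,\xi,x)$ preserves $\Gamma$, because $f$ and $g$ are invariant. Since $hz-z=O(|z'|)$, we also have $W\circ\tilde h\leq W+O(1)$. Hence $\max\{\varphi,h^*\varphi\}\leq W+O(1)$ on $\Gamma$ near $0$. By the two parts of Lemma \ref{lem:Gamma}, $\nu_n(\max\{\varphi,h^*\varphi\})>0$.

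\step{Step 3. The measures $\mu_s$ approach the origin slowly.}
Put $K_s=\{\theta\leq-s\}$. The sets $\iota(K_s)$ shrink to $0$, and $\varphi_s=-s$ on $K_s$. We claim that for each $\sigma\geq1$,
\begin{equation}\label{eq:slow}
\mu_s\big(K_s\cap\{|z|\leq e^{-s/\sigma}\}\big)\to0\qquad(s\to\infty).
\end{equation}
On the image of this set under $\iota$, both $x$ and $R(0,\xi)$ are $O(e^{-s/\sigma})$. As $R(0,\xi)\not\equiv0$, there is $\sigma'$ such that, for large $s$, this image lies in $\{U\leq-s\}$, where
\[
U=\max\{W,\ \sigma'\log|(\xi,x)|\}.
\]
The function $\max\{w,\sigma'\log|(\xi,x)|\}$ has zero residual mass in $\C^2$, by \eqref{eq:log} and Lemma \ref{lem:model}. So $\tau(U)=0$ by Lemma \ref{lem:Gamma}(2). Since $U\geq W$,
\[
\{U\leq-s\}\subset\{U<\tfrac12W_s-\tfrac s4\}\subset\{U<-\tfrac s2\}.
\]
By \eqref{eq:contact} and the comparison principle, the left side of \eqref{eq:slow} is at most $2^n\int_{\{U<-s/2\}}(dd^cU)^n\wedge[\Gamma]$. This tends to $2^n\tau(U)=0$.

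\step{Step 4. The function $\varphi_s$ is close to $v_s:=\max\{\varphi,-s\}$.}
The measure $\lambda=\mathbf 1_\Omega(dd^c\theta)^n$ is finite and does not charge pluripolar sets. By \eqref{eq:contact}, $\mu_s\leq\lambda$ outside $K_s$. Put $m=\nu_n(\varphi)$. Since $\mu_s\to(dd^c\varphi)^n$ weakly, it follows that
\[
(dd^c\varphi)^n\leq m\delta_0+\lambda,\qquad\liminf_{s\to\infty}\mu_s(K_s)\geq m.
\]
We have $\varphi\leq v_s\leq\varphi_s$, so \eqref{eq:monotone} and dominated convergence give
\begin{align*}
\int(-v_s)(dd^cv_s)^n&\leq\int(-v_s)(dd^c\varphi)^n\leq ms+o(s),\\
\int(-\varphi_s)(dd^cv_s)^n&\geq\int(-\varphi_s)\,d\mu_s\geq ms-o(s).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{eq:close}
\int(\varphi_s-v_s)(dd^cv_s)^n=o(s).
\end{equation}

\step{Step 5. The Lelong number of $\varphi$ vanishes.}
Suppose that $\nu=\nu_1(\varphi)>0$, so that $\varphi\leq\nu\log|z|$. Put $\ell_s=\max\{\nu\log|z|,-s\}$. The measure $(dd^c\ell_s)^n$ has mass $\nu^n$ and is carried by a sphere on which $v_s=\ell_s=-s$. Splitting the integral and using \eqref{eq:slow}, we find for each $\sigma\geq 1$
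\[
\int\frac{-\ell_s}s\,d\mu_s\leq\int\frac{-\ell_s}s\,d\lambda+\frac{M\nu}\sigma+o(1)=\frac{M\nu}\sigma+o(1).
\]
So the left side tends to $0$, and \eqref{eq:blocki} yields $\int(-\varphi_s/s)^n(dd^c\ell_s)^n\to0$. Consider
\[
G_s=\{v_s<\tfrac34\varphi_s+\tfrac14\ell_s-\tfrac s2\}.
\]
This set contains the points of the sphere at which $\varphi_s>-s/3$. By the comparison principle,
\[
\int_{G_s}(dd^cv_s)^n\geq4^{-n}\int_{G_s}(dd^c\ell_s)^n\longrightarrow(\nu/4)^n.
\]
But $\varphi_s-v_s>s/4$ on $G_s$. This contradicts \eqref{eq:close}.
\end{proof}

\section{Consequences and relations to known results}\label{sec:relations}
Corollary \ref{cor:dilation} is Theorem \ref{thm:main}(1) for the group of scalar matrices, which fixes no nonzero vector. For the optimality statements we use an explicit case of the construction above.

\begin{example}\label{ex:isolated}
Let $\varphi(z)=\max\{w(z_1,z_2),\log|z'|\}$ near $0\in\C^n$, where $z'=(z_2,\dots,z_n)$. By Lemma \ref{lem:model}, $\varphi$ has an isolated singularity and $\nu_1(\varphi)=0$. Lemma \ref{lem:Gamma}(1), with $f=z_1$, $g=z_2$ and $R=z_1-\xi$, gives $\nu_n(\varphi)\geq1$. Let $H$ be the group of invertible matrices which fix the vector $(1,0,\dots,0)$ and preserve the functions $z_1$ and $z_2$. It is connected, of dimension $(n-1)(n-2)$. For $h\in H$ we have $h^*\varphi=\varphi+O(1)$, so $H\subset E(\varphi,\varphi)$.
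\end{example}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
Suppose that $H_Z$ fixes $e_1\neq0$ and that all its orbits have dimension at most $n-2$. Complete $e_1$ to a basis $e_1,\dots,e_n$. The Lie algebra $\mathfrak h$ of $H_Z$ embeds in $\mathfrak he_2\times\dots\times\mathfrak he_n$, so $\dim Z\leq\dim H_Z\leq(n-1)(n-2)$. Thus Theorem \ref{thm:main}(1) applies to every $Z$ of larger dimension. Example \ref{ex:isolated} shows that the bound is optimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symmetry}]
The identity component $K^0$ is a real analytic, totally real submanifold of maximal dimension in $H$. Hence it is not pluripolar in $H$. If (2) holds and $\varphi$ is as in (1), then Theorem \ref{thm:main}(1) gives $A\in K^0\setminus E(\varphi,\varphi)$. Since $A^*\varphi=\varphi$, we get $\nu_n(\varphi)=0$.

If (2) fails, take $\varphi$ from Theorem \ref{thm:construction} and an open set $O$ with $K^0\subset O\Subset H$. By Proposition \ref{prop:group}, $\nu_n(\varphi_O)>0$. The psh function $u=\max_{A\in K^0}A^*\varphi$ lies between $\varphi$ and $\varphi_O$ near $0$. So $\nu_1(u)=0$ and $\nu_n(u)>0$. The sum of the functions $A^*u$ over the finite group $K/K^0$ is $K$-invariant and has the same two properties.
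\end{proof}

Next we extend \cite[Theorem 1.1]{DLLWZ} to arbitrary $\psi$.

\begin{prop}\label{prop:allpsi}
Let $\varphi\in\cE(\B)$ with $\nu_1(\varphi)=0$, and let $\psi\not\equiv-\infty$ be any psh germ at $0\in\C^m$, $m\geq1$. Then $E(\varphi,\psi)$ is pluripolar in $\Hom$.
\end{prop}

\begin{proof}
Let $O$ be the open unit ball for the operator norm. The function $\sup_{|\zeta|<r}\psi$ is convex in $\log r$, so $\psi_O(z)\geq\sup_{|\zeta|<|z|}\psi\geq\sigma\log|z|$ near $0$ for some $\sigma$. Apply \eqref{eq:log} and Lemma \ref{lem:dichotomy}.
\end{proof}

In Corollary \ref{cor:dilation}, by contrast, the assumption on $\psi$ cannot be dropped: take $\varphi$ from Example \ref{ex:isolated} and $\psi=\log|z_2|$.

\begin{rem}
Theorem \ref{thm:main} also holds for the mixed masses of \cite[Theorem 1.2]{DLLWZ}. Indeed, let $u,v$ be Cegrell germs, $\phi=\max\{u,v\}$ and $1\leq k\leq n-1$. Then
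\[
\int_{\{0\}}(dd^cu)^k\wedge(dd^cv)^{n-k}=0\quad\Longleftrightarrow\quad\nu_n(\phi)=0.
\]
The forward implication is monotonicity. For the converse we use, as in \cite{DLLWZ}, B\l ocki's identity $dd^cu\wedge dd^cv=dd^c\phi\wedge dd^c(u+v)-(dd^c\phi)^2$ for bounded functions \cite{Bl00}. Multiplied by the remaining $n-2$ factors, it passes to decreasing limits, and Lemma \ref{lem:facts}(b) applies.
\end{rem}

Finally, a bound $\varphi\geq\gamma\log|z|$, even if it holds only near a sequence of spheres shrinking to $0$, guarantees the zero mass property \cite[Theorem 1.3]{DLLWZ}. Example \ref{ex:isolated} shows that the constant $\gamma$ cannot be replaced by any function tending to infinity.

\begin{prop}
Let $\gamma(r)\to+\infty$ as $r\to0$. There is a psh germ $\varphi$ with an isolated singularity such that $\varphi(z)\geq\gamma(|z|)\log|z|$, $\nu_1(\varphi)=0$ and $\nu_n(\varphi)\geq1$.
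\end{prop}

\begin{proof}
Put $\varphi_j=\max\{w_j(z_1,z_2),\log|z'|\}$. On the bidisc we have $|F_j-\xi^{2^j}|\leq C_j|x|$, with $C_j$ independent of the numbers $\delta_i$. So there are $r_j\searrow0$, also independent of the $\delta_i$, such that
\[
e^{\varphi_j}\geq2|z|^{2^j+1}\quad\text{and}\quad\gamma(|z|)\geq2^j+1\qquad\text{for }0<|z|\leq r_j.
\]
Choose the $\delta_i$ with $\sum_{i\geq j}\delta_i\leq r_{j+1}^{2^j+1}$ for all $j$, and let $\varphi$ be as in Example \ref{ex:isolated}. For $r_{j+1}\leq|z|\leq r_j$, Lemma \ref{lem:model} gives $e^\varphi\geq|z|^{2^j+1}\geq|z|^{\gamma(|z|)}$.
\end{proof}

\end{document}
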